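\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\done}{\hfill$\bullet$}

\title{A Sharp Bound on the Number of Paths\\ in a Directed Graph with $m$ Arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a simple directed graph with $m$ arcs has at most $9^{m/9}$ paths from one given vertex to another, and that equality holds only for strings of 3-diamonds. This confirms a 1987 conjecture of Perl exactly when $m$ is a multiple of nine, and up to a factor less than $1.18$ for every $m\geq 5$. It follows that the largest number of cycles in a simple directed graph with $m$ arcs has order $9^{m/9}$.
\end{abstract}

\section{Introduction}

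How many paths can join two vertices of a directed graph that has $m$ arcs? We answer this question for {\em simple} digraphs, those with no loops and no parallel arcs. Two opposite arcs $uv$ and $vu$ are allowed. A {\em network} $H$ is a finite simple digraph with a {\em source} $s$ and a {\em sink} $t$; isolated vertices other than $s$ and $t$ are ignored. A {\em path} of $H$ is a directed path from $s$ to $t$ that repeats no vertex. When $s=t$ there is exactly one path, of length zero. We write $P(H)$ for the number of paths of $H$ and $m(H)$ for its number of arcs.

The problem was studied by Perl \cite{Perl}, following his work with Golumbic \cite{GP} on acyclic digraphs. Perl solved two of its versions. If parallel arcs are allowed, the best digraphs are chains of triple arcs, with about $3^{m/3}=(1.442\ldots)^m$ paths. If the digraph is simple and acyclic, the best are the {\em Fibonacci digraphs}, with vertices $1,\ldots,n$ and arcs $i\to i+1$ and $i\to i+2$, adjusted slightly when $m$ is even. A Fibonacci digraph has $m=2n-3$ arcs and $F_n$ paths from $1$ to $n$, a number of order $(1.2720\ldots)^m$.

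For general simple digraphs, Perl conjectured that the extremal examples are strings of 3-diamonds. A {\em 3-diamond} consists of a source, a sink, and a directed triangle, with an arc from the source to each vertex of the triangle and an arc from each vertex of the triangle to the sink. Two networks are joined {\em in series} by identifying the sink of the first with the source of the second. A {\em diamond string} consists of $k\geq0$ copies of the 3-diamond joined in series. Throughout, we set
\[
\gamma=9^{1/9}=1.2765\ldots.
\]

\begin{theorem}[The Diamond Theorem]\label{DT}
Every network $H$ satisfies $P(H)\leq\gamma^{m(H)}$. Equality holds if and only if $H$ is a diamond string.
\end{theorem}

Let $f(m)$ be the largest number of paths in a network with $m$ arcs, and let $c(m)$ be the largest number of directed cycles in a simple digraph with $m$ arcs.

\begin{corollary}\label{Cor}
If $9$ divides $m$, then $f(m)=9^{m/9}$. In general,
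\[
0.85\,\gamma^m< f(m)\leq\gamma^m\quad(m\geq5),\qquad
0.85\,\gamma^m< c(m)<3.62\,\gamma^m\quad(m\geq14).
\]
\end{corollary}

We do not determine the exact value of $f(m)$ for the other residues modulo nine; see Section \ref{Gen}.

The case $m=9$ already shows the difficulty. A path of the 3-diamond may enter the triangle at any vertex and leave it at any vertex, so there are nine paths. The Fibonacci digraph with nine arcs has eight. Directed cycles therefore help, even though no path can go all the way around one. They help very little, since the two growth rates differ by less than half of one percent. A proof must be exact for the diamond and nearly exact for the Fibonacci digraphs.

The closest later work concerns undirected graphs. Kir\'aly \cite{Kiraly} conjectured that a simple graph with $m$ edges has $O(1.4^m)$ cycles. Arman and Tsaturian \cite{AT} constructed graphs with $1.37^m$ cycles, and Dvo\v{r}\'ak, Morrison, Noel, Norin, and Postle \cite{DMNNP} proved the conjecture by means of a bound in terms of the degree sequence. Their bound applies to digraphs once directions are forgotten, and we know of no better earlier upper bound for our problem. By the examples of \cite{AT}, no argument that forgets directions can give a base below $1.37$. We share with these papers the device of classifying paths by their first step and applying induction. What we add is a comparison of upper and lower bounds on the probability that a random path uses an arc, which determines the structure of an extremal network near its source.

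Section \ref{Outline} reduces the Diamond Theorem to three lemmas. Section \ref{Defs} describes two ways to pass to a smaller network, and Section \ref{Proof} uses them to prove the lemmas. In Section \ref{Apps} we derive Corollary \ref{Cor} and a consequence for perfect matchings. Section \ref{Gen} discusses what remains open.

\section{Outline of the Proof of the Diamond Theorem}\label{Outline}

\subsection{Critical Networks}

Put $x=1/\gamma$, and define the {\em yield} of a network to be
\[
\rho(H)=P(H)\,x^{m(H)}.
\]
The yield is multiplicative when networks are joined in series, so every diamond string has yield $1$. We must show that every other network has yield less than $1$.

We use induction on the number of arcs. The theorem is clear for networks with no arcs. {\em From here to the end of Section \ref{Proof}, we fix $m\geq1$ and assume the theorem for all networks with fewer than $m$ arcs.} Call a network $G$ {\em critical} if it has $m$ arcs and $\rho(G)\geq1$. Our goal is to show that a critical network is a diamond string.

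Choose a path of the critical network $G$ uniformly at random, and let $p(e)$ be the probability that it uses the arc $e$. Let $U$ be the set of out-neighbors of $s$, and let $d=|U|$. Since $\rho(G)\geq1$ and $m\geq1$, we have $s\neq t$, and so
\begin{equation}\label{Sum}
\sum_{v\in U}p(sv)=1.
\end{equation}
Let $B$ be the set of vertices of $U$ that have in-degree two, and let $C=U\setminus B$.

\subsection{The Three Lemmas}

The first lemma collects three basic properties.

\medskip\noindent
{\bf Property 1.} Every arc $e$ satisfies $p(e)\geq1-x$. In particular, no arc enters $s$ or leaves $t$.

\medskip\noindent
{\bf Property 2.} Every vertex other than $s$ has in-degree at least two, and every vertex other than $t$ has out-degree at least two.

\medskip\noindent
{\bf Property 3.} We have $d\in\{3,4\}$, $t\notin U$, and $|B|\geq2$. Every vertex of $C$ has in-degree three. Moreover, $p(sv)\leq x^{d+1}$ for $v\in B$ and $p(sv)\leq x^{d+2}$ for $v\in C$.

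\begin{lemma}\label{Lem1}
A critical network has Properties 1, 2, and 3.
\end{lemma}

A vertex $u\in B$ has exactly one in-neighbor other than $s$, which we call its {\em parent}. We call $u\in B$ a {\em leaf} if it has no out-neighbor in $B$. The second lemma is the heart of the proof.

\begin{lemma}\label{Lem2}
If $u$ is a leaf of a critical network, then the parent of $u$ is not in $B$, and $p(su)\leq x^{d+2}$.
\end{lemma}

The third lemma recognizes the first diamond of the string.

\begin{lemma}\label{Lem3}
If a critical network has a directed cycle all of whose vertices lie in $B$, then it is a diamond string.
\end{lemma}

These lemmas imply Theorem \ref{DT}. If every vertex of $B$ were a leaf, then the sum in Equation (\ref{Sum}) would be at most $dx^{d+2}$, which is less than $1$ for $d=3$ and $d=4$. So $B$ contains a vertex that is not a leaf. Any such vertex has an out-neighbor in $B$, and by Lemma \ref{Lem2} this out-neighbor is not a leaf either. Continuing in this way, we find a directed cycle in $B$, and Lemma \ref{Lem3} applies. \done

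\section{Additional Definitions}\label{Defs}

We write $d^+(v)$ and $d^-(v)$ for the out-degree and in-degree of $v$, and $N^+(v)$ for its set of out-neighbors. Every numerical inequality in the proof can be checked from Table \ref{Powers}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{c|cccccc}
$k$ & 1 & 2 & 3 & 4 & 5 & 6\\
$x^k$ & .78338 & .61369 & .48075 & .37661 & .29503 & .23112\\ \hline
$k$ & 7 & 8 & 9 & 10 & 11 & 12\\
$x^k$ & .18106 & .14184 & .11111 & .08704 & .06819 & .05342
\end{tabular}
\end{center}
\caption{Powers of $x=9^{-1/9}$, rounded to five places}
\label{Powers}
\end{table}

\subsection{Decided Arcs}

A family $\mathcal A$ of paths {\em decides} an arc if the arc is used either by every member of $\mathcal A$ or by none. For example, the paths that use $uv$ decide all arcs with tail $u$ and all arcs with head $v$, as well as the arc $vu$ if it is present.

\begin{lemma}\label{Decide}
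Let $H$ be a network with at most $m$ arcs. If a family $\mathcal A$ of its paths decides at least $k\geq1$ arcs, then $|\mathcal A|\leq\gamma^{m(H)-k}$.
\end{lemma}

\noindent{\em Proof.}
We may assume that $\mathcal A$ is not empty. Delete the arcs used by no member of $\mathcal A$. The arcs used by every member form vertex-disjoint directed paths; call the maximal ones {\em segments}. Any other surviving arc lies on a path that contains all the segments. Hence it can enter a segment only at its first vertex, it can leave a segment only at its last vertex, and it cannot join a segment to itself. Shrinking each segment to a vertex therefore creates no loops and no parallel arcs. The result is a network with at most $m(H)-k$ arcs, in which the members of $\mathcal A$ become distinct paths. The induction hypothesis finishes the proof. \done

\medskip
In particular, $\rho(H)\leq x$ whenever some arc lies on all paths of $H$ or on none.

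\subsection{Bypassing a Vertex}

A vertex of in-degree one can be absorbed into its in-neighbor. This may create parallel arcs, and the next lemma accounts for them.

\begin{lemma}\label{Bypass}
Let $H$ be a network with at most $m$ arcs, and let $u\neq s$ be a vertex entered by exactly one arc, $au$. Put $W=N^+(a)\cap N^+(u)$ and $k=|W|$. Then either $\rho(H)\leq x$, or else $k\geq1$ and
\begin{equation}\label{BypassEq}
\rho(H)\leq x^{k+1}+\min\Big\{x^{k+1},\ \sum_{w\in W}x^{d^+(a)+d^+(u)+d^-(w)-2}\Big\}.
\end{equation}
In all cases, $\rho(H)<1$.
\end{lemma}

\noindent{\em Proof.}
Suppose that $\rho(H)>x$, so that no arc lies on all paths or on none. Then $u\neq t$, no arc enters $s$, and $ua$ is not an arc. Form $H'$ by deleting $u$ and adding an arc from $a$ to each vertex of $N^+(u)\setminus W$. This is a network with $m(H)-k-1$ arcs.

A path of $H$ becomes a path of $H'$ when we omit $u$. A path of $H'$ arises twice in this way if it uses an arc $aw$ with $w\in W$, and once otherwise. So if $P_w$ is the number of paths of $H'$ that use $aw$, then
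\[
P(H)=P(H')+\sum_{w\in W}P_w,\qquad \sum_{w\in W}P_w\leq P(H')\leq\gamma^{m(H)-k-1}.
\]
Since $\rho(H)>x$, it follows that $k\geq1$. In $H'$, the vertex $a$ has out-degree $d^+(a)+d^+(u)-k-1$ and $w$ has in-degree $d^-(w)-1$, where $d^\pm$ still refers to $H$. The paths counted by $P_w$ thus decide at least $d^+(a)+d^+(u)+d^-(w)-k-3$ arcs of $H'$. Lemma \ref{Decide} now gives (\ref{BypassEq}).

It remains to see that $\rho(H)<1$. If $k\geq2$, then $\rho(H)\leq2x^3<1$. If $k=1$ and $d^+(a)+d^+(u)+d^-(w)\geq6$, then $\rho(H)\leq x^2+x^4<1$. Otherwise $k=1$ and these three degrees are $2$, $1$, and $2$. In that case $aw$ is the only arc of $H'$ that leaves $a$ or enters $w$. The first part of the lemma, applied to $w$ in $H'$, gives $\rho(H')\leq x$, and so $\rho(H)\leq2x^2\rho(H')\leq2x^3$. \done

\medskip
The inequality $x^2+x^4<1$ says precisely that diamond strings outgrow Fibonacci digraphs.

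By reversing all arcs and exchanging $s$ with $t$, we obtain a {\em reversed form} of Lemma \ref{Bypass}. We need only the following part of it. If $a\neq t$ is left by exactly one arc $aw$, then $\rho(H)<1$, and $\rho(H)\leq x$ unless $a$ and $w$ have a common in-neighbor.

\subsection{Probabilities in a Critical Network}

Let $G$ be critical, so that $P(G)\geq\gamma^m$. By Lemma \ref{Decide},
\begin{equation}\label{Event}
\text{an event that decides $k$ arcs has probability at most $x^k$.}
\end{equation}
The paths that avoid an arc $e$ are the paths of $G-e$, and therefore
\begin{equation}\label{Delete}
p(e)\geq1-x\rho(G-e).
\end{equation}
Because $x^4<1-x^2$, this implies that
\begin{equation}\label{Rare}
\text{if $p(e)\leq x^4$, then $\rho(G-e)>x$.}
\end{equation}
Finally, for $v\in U$ let $G_v$ be the network with source $v$ obtained by deleting $s$ and all arcs that enter $v$. The paths of $G$ that begin with $sv$ correspond to the paths of $G_v$, so
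\begin{equation}\label{Branch}
p(sv)\leq x^{d+d^-(v)-1}\rho(G_v)\leq x^{d+d^-(v)-1}.
\end{equation}

\section{Proof of the Diamond Theorem}\label{Proof}

In this section $G$ is a critical network. Degrees and neighbors refer to $G$ unless another network is named.

\subsection{Proof of Lemma \ref{Lem1}}

Property 1 follows from (\ref{Delete}) and the induction hypothesis. Since every arc lies on a path, only $s$ has in-degree zero and only $t$ has out-degree zero. A vertex of in-degree or out-degree one would give $\rho(G)<1$, by Lemma \ref{Bypass} or its reversed form. This proves Property 2.

Equation (\ref{Sum}) and Property 1 give $d(1-x)\leq1$, so $d\leq4$. If $d=2$, then by (\ref{Branch}) the sum in (\ref{Sum}) is at most $2x^3<1$. Hence $d\in\{3,4\}$. Counting the arcs that leave $s$ and $U\setminus\{t\}$, we find that $m\geq d+2(d-1)\geq7$. An arc $st$ would then have $p(st)=1/P(G)\leq x^7<1-x$, so $t\notin U$.

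The bounds on $p(sv)$ in Property 3 come from (\ref{Branch}). Since $x^4+2x^5<1$ and $x^5+3x^6<1$, they force $|B|\geq2$. Lastly, suppose that some $v\in U$ has in-degree at least four. If $d=3$, the sum in (\ref{Sum}) is at most $2x^4+x^6<1$. If $d=4$, then $p(sv)\leq x^7<1-x$. Both are impossible. \done

\subsection{Proof of Lemma \ref{Lem2}, Part I}

We restate the lemma for convenience.

\medskip\noindent
{\bf Lemma \ref{Lem2}.} {\em If $u$ is a leaf of a critical network, then the parent of $u$ is not in $B$, and $p(su)\leq x^{d+2}$.}

\medskip
The first step applies to every vertex $u\in B$. We have $p(su)\leq x^4$, so $\rho(G-su)>x$ by (\ref{Rare}). In $G-su$ the vertex $u$ is entered only from its parent. Lemma \ref{Bypass} therefore shows that
\begin{equation}\label{Share}
\text{every vertex of $B$ has an out-neighbor in common with its parent.}
\end{equation}

Now fix a leaf $u$. Let $a$ be its parent, and let $w$ be a common out-neighbor of $u$ and $a$. Let $k$ be the number of out-neighbors of $u$ in $U$. They all lie in $C$, so they have in-degree three, and $k\leq|C|\leq d-2$. Call $u$ {\em crowded} if $k=d-2$ and $d^+(u)=2$.

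In $G-au$ the vertex $u$ is entered only from $s$, with which it has $k$ common out-neighbors. Lemma \ref{Bypass} gives
\[
\rho(G-au)\leq\max\big\{x,\ x^{k+1}+k\,x^{d+d^+(u)+1}\big\}.
\]
Suppose that $u$ is not crowded. If $k=0$, the right side equals $x$. If $k=1$, then $d+d^+(u)\geq6$ and the right side is at most $x^2+x^7$. If $k=2$, then $d=4$ and $d^+(u)\geq3$, and the right side equals $x$ because $x^3+2x^8<x$. By (\ref{Delete}),
\begin{equation}\label{Low1}
p(au)\geq1-x^3-x^8>0.377>x^4\qquad\text{if $u$ is not crowded.}
\end{equation}
For a crowded leaf the right side is $x^2+x^6$ when $d=3$ and $x^3+2x^7$ when $d=4$. In either case,
\begin{equation}\label{Low2}
p(au)>0.338>x^5\qquad\text{if $u$ is crowded.}
\end{equation}

\subsection{Proof of Lemma \ref{Lem2}, Part II}

We show next that no leaf is crowded. Suppose that $u$ is crowded. Then $B$ consists of $u$ and one other vertex $v$, and $u$ has an arc to every vertex of $C$. The paths that use $au$ decide at least $d^+(a)+1$ arcs, so (\ref{Event}) and (\ref{Low2}) give $d^+(a)\leq3$.

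Write $N^+(u)=\{w,w'\}$. For $z\in\{w,w'\}$, let $q(z)$ be the probability that the random path begins $s,u,z$. Let $H_z$ be the network with source $z$ obtained by deleting $s$, $u$, and all arcs that enter $z$. If $z$ has $j_z$ in-neighbors other than $s$ and $u$, then $j_z\geq1$, and we have deleted $d+3+j_z$ arcs. Thus
\begin{equation}\label{Q}
q(z)\leq x^{d+3+j_z}\rho(H_z),\qquad p(su)=q(w)+q(w').
\end{equation}

\medskip\noindent
{\bf Case 1: $d=3$.} Let $C=\{c\}$. By (\ref{Sum}) and Property 3,
\[
p(su)\geq1-x^4-x^5>0.328>x^7+x^8.
\]
Each $q(z)$ is at most $x^7$, so each exceeds $x^8$. By (\ref{Q}), we have $j_w=1$ and $\rho(H_{w'})>x$. In $H_{w'}$ the vertex $w$ is then entered only by $aw$, so Lemma \ref{Bypass} provides a common out-neighbor $b$ of $a$ and $w$ in $H_{w'}$. Hence $N^+(a)$ consists of the three distinct vertices $u$, $w$, and $b$. The vertex $w$ is not in $B$ because $u$ is a leaf, and $b$ is not in $B$ because it has two in-neighbors other than $s$. In particular, there is no arc from $a$ to $v$.

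A path that uses $au$ begins with $sv$ or with $sc$. The paths of each kind decide the three arcs leaving $s$ and the three arcs leaving $a$. Those that begin with $sv$ also decide the second arc entering $v$. Those that begin with $sc$ also decide both arcs leaving $u$, since they visit $u$ and cannot use $uc$. By (\ref{Event}),
\[
p(au)\leq x^7+x^8<0.323,
\]
which contradicts (\ref{Low2}).

\medskip\noindent
{\bf Case 2: $d=4$.} Here $C=\{w,w'\}$. Since $p(sw)\geq1-x>x^7$, inequality (\ref{Branch}) gives $\rho(G_w)>x$. In $G_w$, the vertex $u$ is entered only by $au$, and its only out-neighbor is $w'$. By Lemma \ref{Bypass}, there is an arc from $a$ to $w'$. Therefore $N^+(a)=\{u,w,w'\}$, and the in-neighbors of each of $w$ and $w'$ are exactly $s$, $u$, and $a$.

In $H_w$, the arc $aw'$ is the only arc that leaves $a$ or enters $w'$. Lemma \ref{Bypass} gives $\rho(H_w)\leq x$, and by symmetry $\rho(H_{w'})\leq x$. So $p(su)\leq2x^9<0.223$ by (\ref{Q}). But (\ref{Sum}) and Property 3 give $p(su)\geq1-x^5-2x^6>0.242$, a contradiction.

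\subsection{Proof of Lemma \ref{Lem2}, Part III}

We now know that (\ref{Low1}) holds. By (\ref{Event}), the paths that use $au$ decide at most three arcs. They decide $su$, all arcs leaving $a$, and $ua$ if it is present. Consequently,
\begin{equation}\label{Shape}
N^+(a)=\{u,w\},\qquad\text{and $ua$ is not an arc.}
\end{equation}

We claim that $w$ has no in-neighbor outside $\{s,a,u\}$. The claim implies both assertions of the lemma. First, suppose that $a\in B$. The parent of $a$ is then different from $s$, $a$, and $u$, and so it has no arc to $u$. By (\ref{Share}) and (\ref{Shape}) it has an arc to $w$, contrary to the claim. Second, in $G_u$ the vertex $a$ is left only by $aw$. The in-neighbors of $w$ in $G_u$ are $a$ and $u$, and neither is an in-neighbor of $a$. The reversed form of Lemma \ref{Bypass} gives $\rho(G_u)\leq x$, and so $p(su)\leq x^{d+2}$ by (\ref{Branch}).

To prove the claim, suppose that $w$ has at least three in-neighbors other than $s$. Then $w\notin U$ by Property 3. Also $p(aw)\leq x^4$ by (\ref{Event}), so $\rho(G-aw)>x$ by (\ref{Rare}). In $G-aw$ the vertex $a$ is left only by $au$. By the reversed form of Lemma \ref{Bypass}, the vertices $a$ and $u$ have a common in-neighbor, which can only be $s$. Hence $a\in U$, and there are four cases.

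\medskip\noindent
{\bf Case 1: $a\in C$ and $d=4$.} In $G_a$ the vertex $u$ is entered only by $au$, and $w$ is the only common out-neighbor of $a$ and $u$. By (\ref{Shape}), the out-degrees of $a$ and $u$ in $G_a$ are at least two. The in-degree of $w$ there is at least three. Lemma \ref{Bypass} gives $\rho(G_a)\leq x^2+x^5$, and so by (\ref{Branch}),
\[
p(sa)\leq x^8+x^{11}<0.211<1-x.
\]
This contradicts Property 1.

\medskip\noindent
{\bf Case 2: $a\in C$ and $d=3$.} As in Case 1, we have $\rho(G_a)\leq x^2+x^5$. The third vertex $v$ of $U$ lies in $B$. Neither $a$ nor the leaf $u$ has an arc to $v$, so the same reasoning gives $\rho(G_v)\leq x^2+x^5$. Then
\[
p(su)+p(sv)+p(sa)\leq x^4+(x^4+x^5)(x^2+x^5)<0.987,
\]
which contradicts (\ref{Sum}).

\medskip
In the remaining two cases $a\in B$. Let $b$ be the parent of $a$. As we saw above, $b\notin\{s,a,u\}$ and $bw$ is an arc.

\medskip\noindent
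{\bf Case 3: $a\in B$ and $d=4$.} In $G-sa$ the vertex $a$ is entered only by $ba$, and $w$ is the only common out-neighbor of $b$ and $a$. Lemma \ref{Bypass} gives $\rho(G-sa)\leq x^2+x^5$, so by (\ref{Delete}),
\[
p(sa)\geq1-x^3-x^6>0.288.
\]
The paths that begin $s,a,u$ decide seven arcs: the four leaving $s$, the two leaving $a$, and $ba$. The paths that begin $s,a,w$ decide the same seven arcs and the arc $bw$. They never visit $u$, so they also decide the two or more arcs leaving $u$. Hence $p(sa)\leq x^7+x^{10}<0.269$, a contradiction.

\medskip\noindent
{\bf Case 4: $a\in B$ and $d=3$.} Let $v$ be the third vertex of $U$, and consider the paths that use $au$. Those that begin with $sa$ decide six arcs: the three leaving $s$, the two leaving $a$, and $ba$. Those that begin with $sv$ must use $ba$. They decide the same six arcs, the arc $bw$, and a second arc entering $v$. The last arc is new because $v\notin\{a,u,w\}$. Hence $p(au)\leq x^6+x^8<0.373$, which contradicts (\ref{Low1}).

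\medskip
This proves the claim, and with it the lemma. \done

\subsection{Proof of Lemma \ref{Lem3}}

Let $Z$ be a directed cycle with all of its vertices in $B$. Each vertex of $Z$ is entered only from $s$ and from its predecessor on $Z$. If $v\in U$ were not on $Z$, the paths beginning with $sv$ would never meet $Z$. They would decide the $d$ arcs leaving $s$ and the four or more arcs with tail on $Z$, giving $p(sv)\leq x^7<1-x$. So the vertex set of $Z$ is $U$.

Call an arc an {\em exit} if its tail is in $U$ and it is not an arc of $Z$. Let $M$ be the number of exits; Properties 2 and 3 give $M\geq d$. Let $D$ be the digraph obtained from $G$ by deleting $s$ and $U$. It contains $t$ and the heads of all exits, and no arc of $G$ leads out of it. So $D$ has $m-2d-M$ arcs. For a vertex $z$ of $D$, let $\rho_z\leq1$ be the yield of $D$ with source $z$ and sink $t$.

A path of $G$ is specified by the vertex at which it enters $Z$, the exit by which it leaves, and a path in $D$ from the head of that exit to $t$. Therefore
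\[
\rho(G)=d\,x^{2d+M}\sum_{\text{exits }e}\rho_{\mathrm{head}(e)}.
\]

At most one vertex $z$ of $D$ has $\rho_z>x$. Indeed, suppose that $z$ and $z'$ both do, with $z'\neq t$. By Property 2, some arc of $D$ leaves $z'$. Since $\rho_z>x$, this arc lies on a path from $z$ to $t$, and so some arc of $D$ enters $z'$. That arc lies on no path starting at $z'$, so $\rho_{z'}\leq x$, a contradiction.

Because $G$ is simple, at most $d$ exits have the same head. It follows that
\[
1\leq\rho(G)\leq d\,x^{2d+M}\big(d+(M-d)x\big).
\]
Increasing $M$ by one multiplies the right side by at most $x(1+x/3)<0.99$. At $M=d$ the right side is $d^2x^{3d}$, which equals $1$ for $d=3$ and is less than $0.86$ for $d=4$. We conclude that $d=M=3$, that the three exits have a common head $z$, and that $\rho_z=1$. Thus $s$, $U$, and $z$ form a 3-diamond. By the induction hypothesis, $D$ is a diamond string from $z$ to $t$, and so $G$ is a diamond string. \done

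\medskip
All three lemmas are now proved, and Theorem \ref{DT} follows.

\section{Applications of the Diamond Theorem}\label{Apps}

\subsection{Paths for Every Number of Arcs}

Theorem \ref{DT} gives $f(m)\leq\gamma^m$, with equality when $9$ divides $m$. For the lower bound in Corollary \ref{Cor}, let $\Phi_n$ be the Fibonacci digraph on $n$ vertices, let $\Delta$ be the 3-diamond, and write series composition as a product. Table \ref{Small} lists a network with each number of arcs from $5$ to $13$. Each has yield greater than $0.85$. Appending a 3-diamond adds nine arcs and preserves the yield, so $f(m)>0.85\,\gamma^m$ for all $m\geq5$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{c|ccccccccc}
Network & $\Phi_4$ & $\Phi_3\Phi_3$ & $\Phi_5$ & $\Phi_3\Phi_4$ & $\Delta$ & $\Phi_3\Phi_5$ & $\Phi_7$ & $\Phi_3\Delta$ & $\Phi_8$\\ \hline
Arcs & 5 & 6 & 7 & 8 & 9 & 10 & 11 & 12 & 13\\
Paths & 3 & 4 & 5 & 6 & 9 & 10 & 13 & 18 & 21\\
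Yield & .885 & .924 & .905 & .851 & 1 & .870 & .886 & .961 & .878
\end{tabular}
\end{center}
\caption{Small networks, with yields rounded down}
\label{Small}
\end{table}

\subsection{Directed Cycles}

The cycles through an arc $uv$ correspond to the paths from $v$ to $u$ that remain after the arc is deleted. So $c(m)\leq c(m-1)+\gamma^{m-1}$, and summing gives
\[
c(m)<\frac{\gamma^m}{\gamma-1}<3.62\,\gamma^m.
\]
For $m\geq14$, the networks constructed above have no arc entering $s$, no arc leaving $t$, and no arc $st$. Identifying $s$ with $t$ therefore produces a simple digraph, in which every path has become a cycle. This completes the proof of Corollary \ref{Cor}. \done

\medskip
None of these examples contains two opposite arcs, so Corollary \ref{Cor} also holds for oriented graphs.

\subsection{Alternating Cycles of a Perfect Matching}

Let $M$ be a perfect matching of a simple bipartite graph. A classical construction directs the other edges from one color class to the other and contracts the edges of $M$. The result is a simple digraph whose directed cycles are the $M$-alternating cycles, and every simple digraph arises in this way.

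\begin{corollary}
If a simple bipartite graph has $m$ edges outside a perfect matching $M$, then it has fewer than $3.62\,\gamma^m$ cycles that alternate with respect to $M$. This bound is best possible up to the constant factor.
\end{corollary}

\section{Generalizations}\label{Gen}

\subsection{Counterexamples to Generalizations of the Diamond Theorem}

Simplicity cannot be weakened. Two parallel arcs from $s$ to $t$ give $2>\gamma^2$ paths, and a chain of such pairs has $2^{m/2}$ paths. The directions are needed as well, since the undirected graphs of Arman and Tsaturian have $1.37^m$ cycles. Our argument breaks down for undirected graphs at Lemma \ref{Decide}. A path that uses an undirected edge may still use other edges at both of its ends, so shrinking that edge can create parallel edges.

\subsection{The Remaining Residues}

When $9$ does not divide $m$, Corollary \ref{Cor} leaves a gap of a factor less than $1.18$. In keeping with Perl's conjecture, we expect the leftover arcs to be best spent on an acyclic piece.

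\begin{conjecture}
For every $m$, the value $f(m)$ is attained by a diamond string joined in series with an acyclic network.
\end{conjecture}

We have not proved this. It would require control of networks whose yield is as low as $0.85$, whereas several inequalities in Section \ref{Proof} hold with a margin of about one percent or less.

\subsection{Conclusion}

For simple digraphs with $m$ arcs, the largest number of paths between two vertices and the largest number of cycles both have order $9^{m/9}$. Diamond strings are the only networks that attain the bound on paths exactly. It would be interesting to know whether bounding the probability of an edge from both sides can also determine the growth rate for undirected graphs.

\end{document}
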